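\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{dash}{}{}{\itshape}{}{\scshape}{. ---}{0.5em}{}
\newtheoremstyle{dashrm}{}{}{}{}{\scshape}{. ---}{0.5em}{}
\theoremstyle{dash}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{dashrm}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\pih}{\widehat{\pi}}
\newcommand{\pit}{\widetilde{\pi}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{\bf Hook lengths and the smallness of minimal models of minuscule
Schubert varieties}
\author{Claude}
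\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of N.~Perrin, the relative minimal models $\pih:\Xh\to X$ of a
minuscule Schubert variety $X$ are small in the sense of intersection
cohomology. The known proof studies the fibres of $\pih$ separately in types
$A$, $D$, $E_6$ and $E_7$. We give a short proof which is the same in all
types and computes no fibre. It rests on a two-sided bound for hook lengths.
We also reprove the description of the relative minimal models, and deduce
that of the small resolutions.
\end{abstract}

\bigskip
\centerline{\large\textsc{Introduction}}
\bigskip

Resolutions are one of the main tools for understanding the singularities of
Schubert varieties. The Bott--Samelson resolution \cite{Dem} always exists,
but its fibres are usually too large for their cohomology to give the
Kazhdan--Lusztig polynomials directly. For this one wants an $IH$-small
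resolution (definition \ref{def-small}). A.~Zelevinsky \cite{Zel} found such
resolutions for all Schubert varieties of grassmannians, by removing the
corners of a Young diagram in a suitable order. P.~Sankaran and
P.~Vanchinathan \cite{SV} carried his method over to some Schubert varieties
of isotropic grassmannians, and showed that others have no small resolution.

The general statement in the minuscule case is due to N.~Perrin \cite{Per}.
He attaches a quiver $Q_w$ to a minuscule Schubert variety $X(w)$, and a
birational morphism $\pih:\Xh\to X(w)$ to each ordering of the peaks of
$Q_w$. The variety $\Xh$ may be singular. We shall call certain orderings
\emph{adapted} (definition \ref{def-adapted}). They include the orderings by
non-decreasing height, and all those of \cite[Construction 3]{Per}. The aim
of this article is a new proof of the following two theorems, and above all
of the second one.

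\begin{theo}[Perrin]\label{A}
Every adapted ordering of the peaks gives a relative minimal model of $X(w)$.
Every relative minimal model of $X(w)$ comes from an ordering by
non-decreasing height.
\end{theo}

\begin{theo}[Perrin]\label{B}
For every adapted ordering, the morphism $\pih:\Xh\to X(w)$ is $IH$-small.
Hence all relative minimal models of a minuscule Schubert variety, smooth or
not, are $IH$-small.
\end{theo}

In \cite{Per}, theorem \ref{B} is obtained from a recursive description of
the fibres. This recursion is worked out in coordinates in type $A$ and in
several configurations in type $D$, and the types $E_6$ and $E_7$ are settled
by going through lists of quivers. Theorem \ref{A} is proved there by
constructing all flops. B.~Schmidt \cite{Sch} simplified the classification,
showing that the nef cones of the varieties $\Xh$ cover the effective cone,
and extended it to cominuscule varieties. For smallness he refers to the
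arguments of \cite{SV} and \cite{Per}. We know of no earlier uniform proof of
theorem \ref{B}.

Our proof is as follows. Each vertex $\alpha$ of $Q_w$ has a hook length
$H_w(\alpha)$. If the highest peak above $\alpha$ lies $d$ levels above it,
then
\[
d+1\ \le\ H_w(\alpha)\ \le\ 2d+1 .
\]
For a Young diagram this is clear, since a hook has one arm and one leg. An
ordering of the peaks cuts $Q_w$ into blocks. When the ordering is adapted,
the number $d$ is the same in the block of $\alpha$ as in $Q_w$, so the hook
length of $\alpha$ in $Q_w$ is less than twice its hook length in its block.
We then cover $\Xh$ by pieces indexed by sets $A$ of vertices. The
codimension of a piece is the sum over $A$ of the hook lengths in the blocks,
while the Schubert cells met by its image have codimension at most the sum
over $A$ of the hook lengths in $Q_w$. Smallness follows.

Several ingredients are borrowed. The description of the quiver as a poset of
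roots is found in the work of J.~Stembridge \cite{Ste}, following R.~Proctor.
Reading heights of roots as hook lengths goes back to D.~Peterson and
R.~Proctor (see \cite{NO}), and hooks appear as sets of roots in the work of
K.~Nakada \cite{Nak}. The use of subwords to study Bott--Samelson resolutions
comes from V.~Deodhar \cite{Deo}; B.~Jones and A.~Woo \cite{JW} relate it to
Zelevinsky's resolutions. The varieties $\Xh$ and the formula for their
discrepancies are Perrin's (see also \cite{BKa}), and our proof of theorem
\ref{A} is a variant of Schmidt's idea. What we add is the derivation of
smallness from the bound above. No statement of \cite{Per} or \cite{Sch} is
used in the proofs.

The article is organised as follows. Paragraphs 1 and 2 fix the notation.
Paragraph 3 proves the bound on hook lengths, and paragraph 4 expresses
codimensions by hook lengths. The varieties $\Xh$ are built in paragraph 5.
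Theorem \ref{A} is proved in paragraph 6. The smallness of $\pih$ is proved in
paragraph 7, independently of paragraph 6, and we end with the list of small
resolutions.

{\small\tableofcontents}

\section{Notations}

We work over $\mathbb C$. Let $G$ be a connected reductive group whose derived
group is simply connected and simply laced, and let $T\subset B$ be a maximal
torus and a Borel subgroup. We write $\Delta\supset\Delta^+\supset S$ for the
roots, the positive roots and the simple roots, and $W$ for the Weyl group.
For $\beta\in S$ we put $P_\beta=B\cup Bs_\beta B$.

The value of a weight $\lambda$ on the coroot of $\alpha$ is written
$\sca\lambda\alpha$. This pairing is additive in $\alpha$ and symmetric on
roots. For roots $\alpha\ne\pm\alpha'$, the number $\sca\alpha{\alpha'}$ is
$1$ if $\alpha-\alpha'$ is a root, $-1$ if $\alpha+\alpha'$ is a root, and $0$
otherwise.

The \emph{height} $h$ is the linear form on the root lattice equal to $1$ on
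$S$. If $\rho$ is a weight with value $1$ on all simple coroots, then for
$\alpha\in\Delta$
\begin{equation}\label{height}
h(\alpha)=\sca\rho\alpha=\frac12\sum_{\delta\in\Delta^+}\sca\delta\alpha .
\end{equation}
We write $\alpha\le\alpha'$, and say that $\alpha'$ is \emph{above} $\alpha$,
if $\alpha'-\alpha$ is a possibly empty sum of simple roots.

\section{Minuscule Schubert varieties}

Let $\varpi$ be a \emph{minuscule} weight, by which we mean that
$\sca\varpi\alpha\in\{0,1\}$ for all $\alpha\in\Delta^+$. Put
\[
\Lambda=\{\alpha\in\Delta\ :\ \sca\varpi\alpha=1\}\subset\Delta^+ .
\]
Let $P\supset B$ be the parabolic subgroup whose simple roots are those
orthogonal to $\varpi$. The $T$-fixed points of $G/P$ are the points
$e_{u\varpi}=uP/P$ for $u\in W$, and the Schubert cells are the orbits
$C(\nu)=Be_\nu$ for $\nu\in W\varpi$. The usual rules of the Bruhat
decomposition take the following form.

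\begin{fact}\label{bruhat}
For $\nu\in W\varpi$ and $\beta\in S$, we have
$P_\beta\, C(\nu)=C(\nu)\cup C(s_\beta\nu)$. If $\sca\nu\beta=1$, then
$Bs_\beta B\,C(\nu)=C(s_\beta\nu)$, and $C(\nu)$ has codimension one in the
closure of $C(s_\beta\nu)$. Consequently $\dim C(\nu)=h(\varpi-\nu)$.
\end{fact}

The set $W^P$ of minimal coset representatives consists of the $w\in W$ which
preserve the sign of every root orthogonal to $\varpi$. For $w\in W^P$, the
Schubert variety $X(w)$ is the closure of $C(w\varpi)$. It has dimension
$\ell(w)$ and is normal \cite[Theorem 3.2.2]{BK}.

\begin{rema}
Nothing is lost by taking $G$ simply laced. The minuscule homogeneous spaces
of types $B_n$ and $C_n$ are also minuscule homogeneous spaces of types
$D_{n+1}$ and $A_{2n-1}$, with the same Schubert varieties. We allow $G$ to be
reductive in order to apply our statements to Levi subgroups.
\end{rema}

\section{Quivers and hook lengths}

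\begin{defi}
The \emph{quiver} of $w\in W^P$ is the set
$Q_w=\{\alpha\in\Delta^+ : w\alpha<0\}\subset\Lambda$, ordered by $\le$. Its
maximal elements are its \emph{peaks}. The \emph{hook length} of
$\alpha\in Q_w$ is
\[
H_w(\alpha)=h(-w\alpha).
\]
\end{defi}

By \cite[Theorem 5.5]{Ste}, this poset is the heap of $w$. It is therefore
the quiver of \cite{Per}, with the same peaks and heights; the order is
written there in the opposite direction. We shall only use the definition
just given. Note that $\alpha\mapsto-w\alpha$ is a bijection from $Q_w$ onto
the set of positive roots $\gamma$ with $\sca{w\varpi}\gamma=-1$.

\begin{lemm}\label{orth}
Two incomparable elements of $\Lambda$ are orthogonal.
\end{lemm}

\begin{proof}
Their difference is not a root. Neither is their sum, whose pairing with
$\varpi$ would be $2$.
\end{proof}

\begin{prop}\label{hook}
Let $\alpha\in Q_w$, let $p$ be of maximal height among the peaks above
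$\alpha$, and put $d=h(p)-h(\alpha)$. Then
\[
d+1\le H_w(\alpha)\le 2d+1 .
\]
\end{prop}

\begin{proof}
Put $\gamma=-w\alpha$. The difference $p-\alpha$ is a sum of $d$ simple
roots, all orthogonal to $\varpi$. So $\gamma=-wp+w(p-\alpha)$ is a sum of
$d+1$ positive roots. This is the lower bound.

For the upper bound, consider the set
\[
\Gamma=\{\alpha'\in Q_w\ :\ \alpha'-\alpha\in\Delta^+\}.
\]
We first show that $h(\gamma)=1+|\Gamma|$. In the sum
$2h(\gamma)=\sum_{\delta\in\Delta^+}\sca\delta\gamma$, the terms with
$s_\gamma\delta>0$ cancel under $\delta\mapsto s_\gamma\delta$. The other
terms are $\delta=\gamma$, which contributes $2$, and the $\delta$ with
$\gamma-\delta\in\Delta^+$, which contribute $1$ each. So there are
$h(\gamma)-1$ unordered pairs of positive roots with sum $\gamma$. In such a
pair, one root has pairing $-1$ with $w\varpi$ and the other has pairing $0$.
The first is $-w\alpha'$ for some $\alpha'\in Q_w$, and the second is then
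$w(\alpha'-\alpha)$. As $\alpha'-\alpha$ is orthogonal to $\varpi$, it is a
positive root if and only if $w(\alpha'-\alpha)$ is. Thus the pairs are in
bijection with $\Gamma$.

An element of $\Gamma$ lies below some peak, which is above $\alpha$. Its
height is therefore one of the $d$ integers $h(\alpha)+1,\dots,h(p)$. It
remains to see that $\Gamma$ does not contain three roots
$\alpha',\alpha'',\alpha'''$ of the same height. They would be pairwise
orthogonal by lemma \ref{orth}, and each has pairing $1$ with $\alpha$. So
\[
s_{\alpha'}s_{\alpha''}s_{\alpha'''}(\alpha)=\alpha-\alpha'-\alpha''-\alpha'''
\]
would be a root having pairing $-2$ with $\varpi$, which is impossible.
\end{proof}

In particular $H_w(\alpha)=1$ if and only if $\alpha$ is a peak. We call the
simple root $-wp$ the \emph{colour} of the peak $p$.

\begin{coro}\label{peaks}
{\rm(i)} The colour is a bijection from the peaks of $Q_w$ onto the set of
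$\beta\in S$ with $\sca{w\varpi}\beta=-1$.

{\rm(ii)} If $p$ is a peak of colour $\beta$, then $w'=s_\beta w=ws_p$ lies in
$W^P$ and $Q_{w'}=Q_w\setminus\{p\}$. The other peaks of $Q_w$ are peaks of
$Q_{w'}$, with unchanged colours.
\end{coro}

\begin{proof}
Part (i) follows from what precedes. The first assertion of (ii) holds because
$s_\beta$ changes the sign of $\pm\beta$ only. If $q$ is another peak, then
$s_pq=q$ by lemma \ref{orth}, so $w'q=wq$.
\end{proof}

\section{The Bott--Samelson resolution}

\subsection{Divisors}

Let $w=s_1\cdots s_r$ be a reduced word for $w\in W^P$, with
$s_i=s_{\beta_i}$. The elements of $Q_w$ are the roots
$\alpha_i=s_r\cdots s_{i+1}(\beta_i)$, and
$-w\alpha_i=s_1\cdots s_{i-1}(\beta_i)$. The Bott--Samelson variety
\[
\Xt=P_{\beta_1}\times^B\cdots\times^BP_{\beta_r}/B
\]
is smooth and projective. The condition $g_i\in B$ defines a prime divisor
$Z_i$ on it. The morphism $\pi:\Xt\to X(w)$ sending $[g_1,\dots,g_r]$ to
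$g_1\cdots g_re_\varpi$ is onto. The inverse image of the open cell is the
complement of $\bigcup Z_i$, and $\pi$ is an isomorphism over this cell.

The following classical formulae, valid for any reduced word, are needed only
in paragraph 6. See \cite[\S4]{Dem} and \cite[Proposition 2.2.2]{BK}.

\begin{fact}\label{chevalley}
For a weight $\lambda$ and $j\le r$, let $\mathcal L_j(\lambda)$ be the
pull-back of the line bundle $G\times^B\mathbb C_{-\lambda}$ under the map
$[g_1,\dots,g_r]\mapsto g_1\cdots g_jB$. Then
\[
\mathcal L_j(\lambda)\sim\sum_{i\le j}\sca{s_{i+1}\cdots s_j\lambda}{\beta_i}Z_i,
\qquad
-K_{\Xt}\sim\mathcal L_r(\rho)+\sum_{i}Z_i\sim\sum_{i}(h(\alpha_i)+1)Z_i .
\]
\end{fact}

\subsection{Codimensions as sums of hook lengths}

For $A\subset[1,r]$, let $w^A$ be the product of the $s_i$ with $i\notin A$,
taken in order.

\begin{prop}\label{codim}
Let $C(\nu)$ be a cell of codimension $m$ in $X(w)$.

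{\rm(i)} Suppose that $g_1\cdots g_re_\varpi\in C(\nu)$ with
$g_i\in P_{\beta_i}$, and let $A=\{i : g_i\in B\}$. Then
$m\le\sum_{i\in A}H_w(\alpha_i)$.

{\rm(ii)} There is a subset $A$ such that $\nu=w^A\varpi$ and
$m=\sum_{i\in A}H_w(\alpha_i)$.
\end{prop}

\begin{proof}
Consider any sequence $\nu=\nu_0,\nu_1,\dots,\nu_r=\varpi$ with
$\nu_{i-1}\in\{\nu_i,s_i\nu_i\}$. Write
$\nu_{i-1}=s_i\nu_i+\varepsilon_i\beta_i$. Thus
$\varepsilon_i=\sca{\nu_i}{\beta_i}$ if $\nu_{i-1}=\nu_i$, and
$\varepsilon_i=0$ otherwise. Successive substitution gives
$\nu=w\varpi+\sum_i\varepsilon_i\,s_1\cdots s_{i-1}(\beta_i)$, whence
\begin{equation}\label{sum}
m=h(\nu-w\varpi)=\sum_i\varepsilon_iH_w(\alpha_i),
\qquad \varepsilon_i\in\{-1,0,1\}.
\end{equation}

(i) Define $\nu_i$ by $g_{i+1}\cdots g_re_\varpi\in C(\nu_i)$. By fact
\ref{bruhat} this is a sequence as above. If $\varepsilon_i=1$, then
$\nu_{i-1}=\nu_i$ and $\sca{\nu_i}{\beta_i}=1$, and the same fact forces
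$g_i\in B$. Now apply (\ref{sum}).

(ii) Starting from $\nu_0=\nu$, let $\nu_i$ be the element of
$\{\nu_{i-1},s_i\nu_{i-1}\}$ such that $\sca{\nu_i}{\beta_i}\ge0$. We claim
that $C(\nu_i)\subset X(s_{i+1}\cdots s_r)$. By induction, $C(\nu_{i-1})$ lies
in $X(s_i\cdots s_r)=P_{\beta_i}X(s_{i+1}\cdots s_r)$. So
$X(s_{i+1}\cdots s_r)$ contains $C(\nu_i)$ or $C(s_i\nu_i)$, and being closed
it contains $C(\nu_i)$ in both cases. In particular $\nu_r=\varpi$. All the
$\varepsilon_i$ are $0$ or $1$, and we take $A=\{i:\varepsilon_i=1\}$.
\end{proof}

The greedy choice in (ii) is modelled on the positive subexpressions of
\cite{MR}.

\section{Intermediate varieties}

From now on $w\neq1$, and $p_1,\dots,p_n$ is an ordering of the peaks of
$Q_w$.

\subsection{Cutting the quiver}

The \emph{block} $Q_k$ is the set of $\alpha\in Q_w$ such that $p_k$ is the
last peak above $\alpha$ in this ordering. Remove the elements of $Q_w$ one at
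a time: first those of $Q_1$, then those of $Q_2$, and so on, by
non-increasing height inside each block. Each of them is a peak when it is
removed. So corollary \ref{peaks} produces a reduced word $w=s_1\cdots s_r$
for which $\alpha_i$ is the $i$-th root removed. We use this word from now on,
and we put
\[
I_k=\{i:\alpha_i\in Q_k\},\qquad w_k=\prod_{i\in I_k}s_i,\qquad
v_k=w_{k+1}\cdots w_n,\qquad \mu_k=v_k\varpi .
\]
The $I_k$ are consecutive intervals, and $v_0=w$, $v_n=1$. The quiver of $v_k$
is $Q_{k+1}\cup\dots\cup Q_n$, and its peaks are $p_{k+1},\dots,p_n$. Let
$P_k\supset R_k\supset B$ be the parabolic subgroups whose sets of simple
roots are respectively
\[
J_k=\{\beta\in S:\sca{\mu_k}\beta\ge0\}\qquad\text{and}\qquad
\{\beta\in S:\sca{\mu_k}\beta=0\}.
\]
We have $P_n=G$ and $R_n=P$. The weight $\mu_k$ is minuscule for the Levi
subgroup $L_k$ of $P_k$, and the corresponding homogeneous space is $P_k/R_k$.
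Finally put $\Omega_k=Bw_kR_k$ and $X_k=\Ob_k/R_k$.

\begin{lemm}\label{blocks}
{\rm(i)} We have $P_{k-1}\subset P_k$, and $\beta_i\in J_k$ for $i\in I_k$.

{\rm(ii)} The variety $X_k$ is a minuscule Schubert variety for $L_k$, with
minimal representative $w_k$. The hook length for $w_k$ of the letter
$i\in I_k$ is $H_{v_{k-1}}(\alpha_i)$.

{\rm(iii)} We have $R_{k-1}\Omega_k=\Omega_k$.
\end{lemm}

\begin{proof}
(i) By corollary \ref{peaks}, a peak keeps its colour until it is removed, and
$S\setminus J_k$ is the set of colours of $p_{k+1},\dots,p_n$. This gives the
inclusion. For $i\in I_k$, the root $\beta_i$ is the colour of $\alpha_i$ in a
quiver of which $p_{k+1},\dots,p_n$ are other peaks, so $\beta_i\in J_k$.

(ii) The positive roots made negative by $w_k$ are the $v_k\alpha_i$ for
$i\in I_k$. They have pairing $1$ with $\mu_k$, and
$-w_k(v_k\alpha_i)=-v_{k-1}\alpha_i$.

(iii) A simple root $\beta$ of $R_{k-1}$ lies in $J_k$ and is orthogonal to
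$\mu_{k-1}=w_k\mu_k$. By fact \ref{bruhat} for $L_k$, the group $P_\beta$
preserves the cell $\Omega_k/R_k$.
\end{proof}

\subsection{Construction of the varieties}

By lemma \ref{blocks} (iii) we may define
\[
\Xh=\Ob_1\times^{R_1}\Ob_2\times^{R_2}\cdots\times^{R_{n-1}}\Ob_n/R_n .
\]
This is a tower of Zariski locally trivial fibrations with fibres
$X_1,\dots,X_n$. It is therefore a normal complete variety of dimension $r$.
Multiplying first inside each interval $I_k$, we factor $\pi$ into
$B$-equivariant morphisms
\[
\Xt\xrightarrow{\ \pit\ }\Xh\xrightarrow{\ \pih\ }X(w).
\]
The morphism $\pit$ is injective on a dense open set, because $\pi$ is. By
dimension it is onto, and both $\pit$ and $\pih$ are birational.

\begin{rema}
In \cite{Per} the $k$-th factor is formed inside the subgroup attached to the
support of $w_k$, instead of $P_k$. The inclusions of these smaller factors in
the $\Ob_k$ induce isomorphisms on the fibres $X_k$, so the two towers are the
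same.
\end{rema}

\subsection{Adapted orderings}

\begin{defi}\label{def-adapted}
The ordering $p_1,\dots,p_n$ is \emph{adapted} if, for every $k$ and every
$\alpha\in Q_k$, the peak $p_k$ has maximal height among the peaks above
$\alpha$.
\end{defi}

An ordering with $h(p_1)\le\dots\le h(p_n)$ is clearly adapted. The next lemma
serves only to check that the orderings allowed in \cite{Per} are adapted too.
It is not used elsewhere.

\begin{lemm}
Each block $Q_k$ has a least element $m_k$. If $p_j$ is above some element of
$Q_k$, then $m_k\le m_j$.
\end{lemm}

\begin{proof}
Let $F=Q_1\cup\dots\cup Q_k$. The set $v_kF$ consists of the positive roots
made negative by $w_1\cdots w_k$, so it lies in the root system of $L_k$. Two
comparable positive roots are always joined by an increasing chain of roots
with simple differences. If both ends are in $F$, so is the chain, because
$Q_w$ and $Q_{v_k}$ are lower sets of $\Lambda$ (argue as for the lower bound
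in proposition \ref{hook}). Consecutive terms of the chain are not orthogonal.
Hence $v_k$ sends comparable elements of $F$ into the same irreducible factor
of the root system of $L_k$.

Let $m$ be minimal in $F$. We can remove $F$ from $Q_w$ peak by peak, ending
with $m$, whose colour is then $v_km$. So $v_km$ is a simple root having
pairing $1$ with $\mu_k$. An irreducible factor contains at most one such
root, as one sees by pairing $\mu_k$ with its highest root. Thus each element
of $F$ is above exactly one minimal element of $F$. Applied to $p_k$, this
gives $m_k$. If $p_j$ is above an element of $Q_k$, then $j\le k$, and $m_k$
is the only minimal element of $F$ below $p_j$. Since $m_j\in F$ is below
$p_j$, we get $m_k\le m_j$.
\end{proof}

Construction 3 of \cite{Per} requires that $h(p_j)\le h(p_k)$ whenever $m_j$
covers $m_k$ in the poset $\{m_1,\dots,m_n\}$. The inequality then holds
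whenever $m_k\le m_j$, and by the lemma the ordering is adapted.

\section{Relative minimal models}

A \emph{relative minimal model} of $X(w)$ is a projective birational morphism
$Y\to X(w)$ such that $Y$ is normal, $\mathbb Q$-factorial and terminal, and
$K_Y$ is nef over $X(w)$.

\subsection{Divisors and singularities}

Here the ordering is arbitrary. For a peak $p$, the cell $C(ws_p\varpi)$ has
codimension $h(-wp)=1$ in $X(w)$. We denote its closure by $D_p$. By lemma
\ref{blocks} (iii), the condition $g_k\notin\Omega_k$ defines a closed subset
$D_k$ of $\Xh$.

\begin{prop}\label{divisors}
{\rm(i)} The $D_k$ are prime divisors which generate the class group of $\Xh$.
We have $\pih(D_k)=D_{p_k}$, and $\pih$ contracts no divisor.

{\rm(ii)} The variety $\Xh$ is projective and locally factorial, and
$\pit^*D_k\sim\sum_{i\in I_k}Z_i$. A $\mathbb Q$-divisor $\sum a_kD_k$ is
ample over $X(w)$ if $a_1>\dots>a_n$, and nef over $X(w)$ if
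$a_1\ge\dots\ge a_n$.

{\rm(iii)} We have $K_{\Xh}\sim-\sum_k(h(p_k)+1)D_k$, and $\Xh$ is terminal.
\end{prop}

\begin{proof}
(i) The open cell of $X_k$ is affine, so its complement has pure codimension
one. The only $i\in I_k$ with $H_{v_{k-1}}(\alpha_i)=1$ is the index $i_k$ of
$p_k$. By proposition \ref{codim} (ii), $X_k$ therefore has a single cell of
codimension one. So the complement is irreducible and $D_k$ is a prime divisor.

We have $\pit^{-1}(D_k)=\bigcup_{i\in I_k}Z_i$. As $\pi$ is an isomorphism over
the open cell of $X(w)$ and $\pit$ is onto, $\pih$ identifies
$\Xh\setminus\bigcup D_k$ with this cell, which is an affine space. Hence the
$D_k$ generate the class group. Since $w^{\{i_k\}}=ws_{p_k}$, we have
$\pi(Z_{i_k})=D_{p_k}$. It follows that $\pit(Z_{i_k})=D_k$ and
$\pih(D_k)=D_{p_k}$, which proves (i). As $\Xh$ is normal, it also follows that
$\pit_*Z_{i_k}=D_k$, and that the exceptional divisors of $\pit$ are the $Z_i$
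for which $\alpha_i$ is not a peak.

(ii) By lemma \ref{blocks} (i) we have morphisms
\[
\phi_k:\Xh\to P_k/R_k,\qquad [g_1,\dots,g_n]\mapsto g_1\cdots g_kR_k .
\]
Let $\M_k$ be the pull-back by $\phi_k$ of the ample line bundle defined by
$\mu_k$. With $j=\max I_k$, fact \ref{chevalley} gives
\[
\pit^*\M_k=\mathcal L_j(\mu_k)\sim\sum_{i\le j}\sca\varpi{\alpha_i}Z_i
=\sum_{i\le j}Z_i .
\]
Pushing forward, we get $\M_k\sim D_1+\dots+D_k$. So each $D_k$ is Cartier,
with the stated pull-back, and $\Xh$ is locally factorial.

The morphism $(\phi_1,\dots,\phi_n)$ is injective, hence finite. So any
combination of the $\M_k$ with positive coefficients is ample. To conclude,
note that $\M_n$ comes from $X(w)$ and that
\[
\sum_k a_kD_k\sim\sum_{k<n}(a_k-a_{k+1})\M_k+a_n\M_n .
\]

(iii) The formula is the push-forward of the one for $K_{\Xt}$. Using (ii), we
obtain
\[
K_{\Xt}-\pit^*K_{\Xh}\sim\sum_k\sum_{i\in I_k}\bigl(h(p_k)-h(\alpha_i)\bigr)Z_i .
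\]
The right hand side involves exactly the exceptional divisors, each with a
positive coefficient.
\end{proof}

\subsection{Proof of theorem \ref{A}}

We need one general result, a standard consequence of the negativity lemma
(see \cite[Theorem 3.52 and Corollary 3.54]{KM}).

\begin{fact}\label{codimone}
The birational map between two relative minimal models of the same variety is
an isomorphism in codimension one.
\end{fact}

If $h(p_1)\le\dots\le h(p_n)$, then $\Xh$ is a relative minimal model by
proposition \ref{divisors}.

Given any adapted ordering, sort it by height, keeping peaks of equal height
in their original order. The block of each peak is unchanged. The two
enumerations of $Q_w$ differ by exchanges of consecutive incomparable roots, so
by lemma \ref{orth} the two reduced words differ by commutations. They thus
define the same variety $\Xt$, with the same divisor attached to each root of
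$Q_w$. By proposition \ref{divisors}, the class $\pit^*K_{\Xh}$ is the same for
both orderings. So $K_{\Xh}$ is nef over $X(w)$ for the adapted ordering as
well.

Conversely, let $Y$ be a relative minimal model. By fact \ref{codimone} and
proposition \ref{divisors} (i), the morphism $Y\to X(w)$ contracts no divisor.
We may therefore identify the Weil divisors on $Y$, on $X(w)$ and on all the
varieties $\Xh$. The $D_p$ generate the class group, and
$K_Y\sim-\sum_p(h(p)+1)D_p$. Choose an ample $\mathbb Q$-divisor
$\sum b_pD_p$ on $Y$. After scaling and perturbing it, we may assume that the
$b_p$ are distinct and that $|b_p|<1/2$. Adding $K_Y$, we see that
\[
N=\sum_pa_pD_p,\qquad a_p=b_p-h(p)-1,
\]
is ample over $X(w)$. The $a_p$ are distinct, and $a_p>a_q$ implies
$h(p)\le h(q)$. Order the peaks by decreasing $a_p$. This is an ordering by
non-decreasing height, and $N$ is ample over $X(w)$ on the corresponding
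variety $\Xh$. For $e$ sufficiently divisible, both $Y$ and $\Xh$ are then
isomorphic over $X(w)$ to
$\mathrm{Proj}\bigoplus_{t\ge0}\mathcal O_{X(w)}(teN)$. \qed

\section{Smallness}

\begin{defi}\label{def-small}
A proper birational morphism $Y\to X$ is \emph{$IH$-small} if, for each
$f>0$, the points of $X$ whose fibre has dimension $f$ form a set of
codimension greater than $2f$. An \emph{$IH$-small resolution} is a projective
$IH$-small morphism with $Y$ smooth.
\end{defi}

\subsection{Proof of theorem \ref{B}}

Assume that the ordering is adapted. Let $\alpha\in Q_k$ and
$d=h(p_k)-h(\alpha)$. The peak $p_k$ has maximal height among the peaks above
$\alpha$, both in $Q_w$ and in $Q_{v_{k-1}}$. The upper bound of proposition
\ref{hook} for $w$ and its lower bound for $v_{k-1}$ give
\begin{equation}\label{key}
H_w(\alpha)\ \le\ 2d+1\ <\ 2H_{v_{k-1}}(\alpha).
\end{equation}

We now cover $\Xh$ by finitely many pieces. Let $C$ be a Schubert cell of
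$X_k$. By proposition \ref{codim} (ii) and lemma \ref{blocks} (ii), we can
choose $A(C)\subset I_k$ such that
\[
\codim_{X_k}C=\sum_{i\in A(C)}H_{v_{k-1}}(\alpha_i)
\]
and such that the $T$-fixed point of $C$ is $u_CR_k$, where $u_C$ is the
ordered product of representatives of the $s_i$ for $i\in I_k\setminus A(C)$.
Let $U_C\subset B$ be a unipotent subgroup acting simply transitively on $C$.
Then $U_Cu_C\subset\Ob_k$ is a set of representatives for the points of $C$.

Given cells $C_k\subset X_k$ for $k\in[1,n]$, let $Y(C_1,\dots,C_n)$ be the
image of $\prod_kU_{C_k}u_{C_k}$ in $\Xh$. These pieces cover $\Xh$. Indeed, in
a point $[g_1,\dots,g_n]$ we may first replace $g_1$ by its representative,
moving an element of $R_1$ into $g_2$, then do the same for $g_2$, and so on.
The piece $Y(C_1,\dots,C_n)$ has dimension at most $r-c$, where
\[
c=\sum_k\ \sum_{i\in A(C_k)}H_{v_{k-1}}(\alpha_i).
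\]

Let $C(\nu)$ be a cell of codimension $m$ in $X(w)$. By equivariance, the
fibres of $\pih$ over $C(\nu)$ all have the same dimension $f$, and
$\pih^{-1}(C(\nu))$ has dimension $r-m+f$. This set therefore meets a piece
$Y(C_1,\dots,C_n)$ with
\[
c\le m-f .
\]
Suppose that $f>0$, so that $m>0$, and put $A=\bigcup_kA(C_k)$. By
construction, the image of any point of the piece can be written
$x_1\cdots x_re_\varpi$, with $x_i\in B$ for $i\in A$ and $x_i\in Bs_iB$ for
$i\notin A$. Proposition \ref{codim} (i) gives
$m\le\sum_{i\in A}H_w(\alpha_i)$. In particular $A$ is not empty, and
(\ref{key}) yields
\[
m\ \le\ \sum_{i\in A}H_w(\alpha_i)\ <\ 2c\ \le\ 2m-2f .
\]
Thus $m>2f$, and $\pih$ is $IH$-small. The last sentence of theorem \ref{B}
now follows from theorem \ref{A}. \qed

\begin{exem}
In the grassmannian of $4$-planes in $\mathbb C^8$, take the Young diagram
$(4,4,2,2)$. Its two peaks have the same height. Order them so that $Q_2$
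consists of the first two rows. Let $C_1$ be the open cell of $X_1$ and let
$C_2$ be the point cell of $X_2$. Then $A$ consists of the two diagonal boxes.
Their hook lengths are $5$ and $3$ in $Q_2$, and $7$ and $5$ in the whole
diagram. The piece has codimension $c=8$ and is contracted to the base point,
for which $m=12$ and $f=4$.
\end{exem}

\subsection{Small resolutions}

To recover Perrin's list of small resolutions we use, as he does, two further
results. By B.~Totaro \cite[Proposition 8.3]{Tot}, an $IH$-small resolution is
a relative minimal model. By M.~Brion and P.~Polo \cite{BP}, a minuscule
Schubert variety of a simply laced group is smooth if and only if it is
homogeneous under its stabiliser.

\begin{coro}
The $IH$-small resolutions of $X(w)$ are the morphisms $\pih:\Xh\to X(w)$ given
by an ordering by non-decreasing height for which $\Xh$ is smooth. The variety
$\Xh$ is smooth if and only if, for each $k$, the colour of $p_k$ is a
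minuscule node of the Dynkin diagram $S_k=\{\beta_i:i\in I_k\}$.
\end{coro}

\begin{proof}
The first assertion follows from Totaro's result and theorems \ref{A} and
\ref{B}. Next, $\Xh$ is smooth if and only if all the $X_k$ are. The stabiliser
of $X_k$ in $P_k$ is the parabolic subgroup whose simple roots are the
$\beta'\in J_k$ with $\sca{\mu_{k-1}}{\beta'}\le0$. It is transitive on $X_k$
if and only if its Weyl group contains $w_k$, that is, if and only if
$\mu_{k-1}$ is non-positive on $S_k$.

Let $\beta$ be the colour of $p_k$. The weight $\mu_{k-1}$ has value $-1$ on
$\beta$ and is non-negative on $S_k\setminus\{\beta\}$. If it is non-positive
on $S_k$, then $-\mu_{k-1}$ restricts to the fundamental weight of $\beta$,
which is therefore minuscule. Conversely, suppose that $\beta$ has coefficient
at most $1$ in every root spanned by $S_k$. Any $\beta'\in S_k$ occurs in one
of the positive roots $\gamma=-v_{k-1}\alpha_i$ with $i\in I_k$, and these are
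spanned by $S_k$. The equality $\sca{\mu_{k-1}}\gamma=-1$ then forces
$\sca{\mu_{k-1}}{\beta'}\le0$.
\end{proof}

\end{document}
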